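\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Homoclinic chaos and its entropy in a chain of\\
parametrically-driven coupled SQUIDs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modulating the critical current of its Josephson junction turns an rf SQUID
into a parametric oscillator. For two coupled SQUIDs, earlier work found
Shilnikov orbits in truncated amplitude equations, at tuned parameter values.
We treat the original equations, for a chain of any number $N\ge2$ of SQUIDs.
The drive, damping and coupling are of order $\eps$, and the detuning $\Delta$
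from parametric resonance is large compared with $\eps$. For every nonzero ratio
of coupling to drive, and for weak enough damping, we prove that the chain has a
topological horseshoe and that its topological entropy lies between two constant
multiples of $N\sqrt{\eps\Delta}$. The constants do not depend on $N$, $\eps$ or
$\Delta$, and the law holds from weakly nonlinear oscillations up to an amplitude
of half a flux quantum. The chaos comes from homoclinic orbits along which two
neighbouring SQUIDs slip in phase, forwards or backwards. The direction of the
slips is used to balance the losses.
\end{abstract}

\section{Introduction}

We consider $N$ inductively coupled rf SQUIDs placed along a line. Measured in
flux quanta, the fluxes through the rings obey
\begin{equation}\label{model}
\ddot f_n+\eps\gamma\dot f_n+f_n+\frac{b+\eps h\cos2\omega t}{2\pi}\sin2\pi f_n
=\eps\lambda\,(f_{n+1}-d f_n+f_{n-1}),\qquad n=1,\dots,N,
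\end{equation}
with $f_0=f_{N+1}=0$. This is the model of \cite{ARS1}, with the small parameter
displayed. The constant $d$ equals $2$ in the lattice equation of \cite{ARS1} and
$0$ in its dimer equations; we allow any value. We take $0<b\le3/2$, which
includes all non-hysteretic SQUIDs ($b<1$). A free SQUID has frequency
$\omega_0=\sqrt{1+b}$ at vanishing amplitude, and a lower frequency $\omega_\pi$
when $2\pi f$ has amplitude $\pi$. The detuning is $\Delta=\omega_0-\omega$.

Agaoglou, Rothos and Susanto \cite{ARS1,ARS2} studied $N=2$ at small amplitude,
following the work of Kenig, Tsarin and Lifshitz on mechanical resonators
\cite{Kenig}. They applied the method of Kova\v{c}i\v{c} and Wiggins \cite{KW} to
truncated multiple-scales equations and obtained parameter values with a
Shilnikov orbit. Such an orbit has codimension one, and the effect of the
truncation is not estimated. Chaos in a directly driven dimer has been found
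numerically \cite{Shena}.

Our aim is to prove that (\ref{model}) itself is chaotic and to determine how
chaotic it is. Let $\mathcal P$ be the map over one drive period $\pi/\omega$.
Its global attractor $\mathcal A$ consists of the initial data of solutions that
are bounded on $\mathbb R$. We write $\htop$ for the topological entropy of
$\mathcal P|_{\mathcal A}$ divided by $\pi/\omega$.

\begin{thm}\label{main}
Fix $b\in(0,3/2]$, $h\neq0$, $\lambda\ne0$ and $d\in\mathbb R$. There is
$\gamma_0>0$ such that for each $\gamma\in(0,\gamma_0)$ there are
$\eps_0,c,C>0$ with the following property. Let
\[
N\ge2,\qquad \omega_\pi\le\omega<\omega_0,\qquad 0<\eps\le\eps_0\Delta,
\qquad M=\lfloor (N+1)/3\rfloor .
\]
Then an iterate of $\mathcal P$, restricted to a compact invariant set, has the
full shift on $2^M$ symbols as a topological factor, and
\begin{equation}\label{law}
c\,N\sqrt{\eps\Delta}\;\le\;\htop\;\le\;C\,N\sqrt{\eps\Delta}.
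\end{equation}
\end{thm}

No parameter has to be tuned, and the ratio $\lambda/h$ is arbitrary. The weakly
nonlinear scaling of \cite{ARS1} is $\Delta=\eps\hat\Delta$. There the theorem
applies once $\hat\Delta\ge1/\eps_0$, and the entropy per unit of slow time
$\eps t$ is of order $N\hat\Delta^{1/2}$. Our regime differs from that of
\cite{ARS1} in that the detuning dominates the coupling, and the homoclinic
orbits that we use are not Shilnikov orbits.

Several ideas come from elsewhere. Chaos near a saddle of a Hamiltonian system
was studied in \cite{TS,BR}, and loops lying in invariant planes in
\cite{DGP,BLT}. The passage from a crossing of analytic separatrices to a
transverse one is classical \cite{CR}. Steering a slow variable through the
choice of symbols in a horseshoe is the idea of \cite{GT,BG}, and is related to
blenders \cite{BD}. Separated chaotic pairs were used in \cite{TZ} to produce
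extensive entropy.

In Section 2 we reduce the chain to pairs of coupled pendula, and show that each
pair has transverse homoclinic orbits at every coupling strength. In Section 3 we
use these orbits to build the horseshoe in the exact equations. In Section 4 we
prove the upper bound in (\ref{law}). Throughout, $c$ and $C$ are positive
constants independent of $N$, $\eps$ and $\omega$, and $\asymp$ means equality up
to such constants.

\section{Amplitude and phase equations}

We may assume $h>0$, by a shift of time, and $\lambda>0$, by the change
$f_n\to(-1)^nf_n$, $d\to-d$. Put $\sinc s=(\sin s)/s$, so that $\sinc\ge-0.22$.
At amplitude $a$, the equation $\ddot u+u+b\sin u=0$ has period
\[
\mathcal T(a)=4\int_0^{\pi/2}\Big[1+b\,\sinc\tfrac{a(1+\sin\alpha)}2\,
\sinc\tfrac{a(1-\sin\alpha)}2\Big]^{-1/2}d\alpha .
\]
Since $b\le3/2$, this gives
\begin{equation}\label{period}
2\pi\big(1+c\min(1,a^2)\big)\le\omega_0\mathcal T(a)\le3.9\pi\qquad(a>0).
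\end{equation}
On $(0,\pi]$ it also gives $\mathcal T<2\pi$ and $\mathcal T'(a)\asymp a$. Hence
each $\omega\in[\omega_\pi,\omega_0)$ is the frequency of exactly one amplitude
$A\in(0,\pi]$, with $\omega>1$ and $\Delta\asymp A^2$. Our small parameter is
\[
\mu=\sqrt\eps/A\asymp\sqrt{\eps/\Delta}.
\]
With $2\pi f_n=Au_n$, equation (\ref{model}) becomes
\begin{equation}\label{scaled}
\begin{split}
&\ddot u_n+u_n+bA^{-1}\sin Au_n=\eps g_n,\\
&g_n=-\gamma\dot u_n-hA^{-1}\cos2\omega t\,\sin Au_n
+\lambda(u_{n+1}-du_n+u_{n-1}).
\end{split}
\end{equation}

Let $u=X(I,\theta)$, $\dot u=\Omega(I)X_\theta$ be action-angle variables for the
left-hand side, with $\theta=0$ at the maximum of $u$. Then $X$ is even in
$\theta$ and has only odd harmonics. Let $I_0$ be the action at unit amplitude,
so $\Omega(I_0)=\omega$. All of these depend analytically on $A\in[0,\pi]$. We
have $\Omega=\omega_0-A^2\Omega_1(I)$, where $\Omega_1(I_0)$ and
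$D=\Omega_1'(I_0)$ are positive on this closed interval. Writing
$\langle\cdot\rangle$ for the mean over $\theta$ at $I=I_0$, we set
\begin{gather*}
G=\big\langle A^{-2}(1-\cos AX)\cos2\theta\big\rangle,\qquad
\nu=2\sqrt{DhG},\qquad \zeta=\frac{\gamma I_0}{2hG},\\
K(y)=\frac{\lambda}{4hG}\big\langle (X(\theta+y)-X(\theta))^2\big\rangle .
\end{gather*}
Here $G>0$ for all $A\in[0,\pi]$, because $A^{-2}(1-\cos AX)$ is even,
$\pi$-periodic and decreasing on $[0,\pi/2]$. The function $K$ is analytic, even
and $2\pi$-periodic, and
\begin{equation}\label{K}
K(0)=0,\qquad K(y)>0\ \text{ for } y\notin2\pi\mathbb Z,\qquad k:=K''(0)>0 .
\end{equation}

We excite the $M$ pairs of sites $(3j-2,3j-1)$, or the pairs $(3j-1,3j)$ if
$N=3M+1$. The remaining sites are called quiet. No two quiet sites are adjacent.
A prime now denotes the derivative with respect to the slow time
$\tau=\nu A\sqrt\eps\,t$.

\begin{lem}\label{reduction}
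There are coordinates, $2\pi/\omega$-periodic in $t$, consisting of $(x,y,x',y')$
for each pair and $\chi_n\in\mathbb C$ for each quiet site, with the following
properties. Up to remainders $O(\mu)$, each pair obeys the first-order form of
\begin{equation}\label{slow}
x''=\sin x\cos y+\zeta,\qquad y''=\cos x\sin y+K'(y),
\end{equation}
and each quiet site obeys $\chi_n'=\ii\omega_0(\nu A\sqrt\eps)^{-1}\chi_n$. The
remainders are $O(\mu)$ in $C^1$, in the maximum norm over sites and uniformly in
$N$ and $A$, as long as all $x',y'$ are bounded and all $|\chi_n|\le1$. For each
$\gamma>0$ there is $\rho_1\in(0,1]$ such that, for small $\mu$, the bound
$|\chi_n|\le\rho_1$ is preserved during this time.
\end{lem}

\begin{proof}
At an excited site, $\dot I_n=\eps g_nX_\theta$ and
$\dot\theta_n=\Omega(I_n)-\eps g_nX_I$. We put $I_n=I_0+\mu J_n$ and
$\theta_n=\omega t+\varphi_n$.

At a quiet site let $\psi=\omega_0u_n-\ii\dot u_n$. With
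$\Omega_2(t)=(h\cos2\omega t+\lambda d)/(2\omega_0)$,
\[
\dot\psi=\ii\omega_0\psi+\eps\big(\ii\Omega_2-\tfrac\gamma2\big)\psi
+\eps\big(\ii\Omega_2+\tfrac\gamma2\big)\bar\psi
-\ii\eps\lambda\sum_mX(I_m,\theta_m)+O(A^2|\psi|^3),
\]
where $m$ runs over the excited neighbours. Let $B(t)$ and $R(I,\theta)$ be the
periodic solutions of
\[
\dot B=2\ii\omega_0B+\ii\Omega_2+\gamma/2,\qquad
\Omega R_\theta=\ii\omega_0R-\ii\lambda X .
\]
The divisors are $2\omega_0$, $2\omega_0\pm2\omega$, and $l\Omega-\omega_0$ with
$l$ odd. Those of order $A^2$ are $2\Delta$ and $-A^2\Omega_1(I)$. The others are
bounded away from zero, because $3\omega>3>\omega_0$. Thus $\eps B$, $\eps R$ and
their derivatives are $O(\mu^2)$. The substitution
$\psi=\mu(\chi+\eps B\bar\chi)+\eps\sum_mR(I_m,\theta_m)$ gives
\[
\dot\chi=\big(\ii\omega_0+\ii\eps\Omega_2-\eps\gamma/2\big)\chi
+\eps\,O(\mu+|\chi|^3).
\]
The last term has derivatives $O(\eps)$ in the variables $\chi,J,\varphi$. Since
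$\eps/(A\sqrt\eps)=\mu$, this is the stated equation for $\chi$. It also shows
that $|\chi|$ decreases on the circle $|\chi|=\rho_1$, if $\rho_1$ and then $\mu$
are small.

A quiet site therefore contributes $O(\mu)$ to the force $g$ on its neighbours.
For a pair $\{n,m\}$ we get
\[
\dot J_n=A\sqrt\eps\,\big(F_n(\varphi_n,\varphi_m,t)+O(\mu)\big),\qquad
\dot\varphi_n=-A\sqrt\eps\,\big(DJ_n+O(\mu)\big),
\]
where $F_n$ is $g_nX_\theta$ evaluated at $I_n=I_m=I_0$ with the quiet sites at
rest. Using $\langle\Omega X_\theta^2\rangle=I_0$, its mean over $t$ is
\[
\bar F_n=-\gamma I_0+2hG\big[\sin2\varphi_n-K'(\varphi_n-\varphi_m)\big].
\]
The change $J_n=\tilde J_n+A\sqrt\eps\int_0^t(F_n-\bar F_n)\,dt$, performed at
frozen phases, replaces $F_n$ by $\bar F_n$ with an error
$O(A\sqrt\eps)=O(\mu)$. Now take
\[
x=\varphi_n+\varphi_{n+1}+\pi,\quad y=\varphi_n-\varphi_{n+1},\quad
x'=-\tfrac D\nu(\tilde J_n+\tilde J_{n+1}),\quad
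y'=-\tfrac D\nu(\tilde J_n-\tilde J_{n+1}).
\]
This gives (\ref{slow}). Each remainder involves a bounded number of sites, so
the estimates are uniform in $N$.
\end{proof}

\subsection{Homoclinic orbits of the unperturbed pair}

For $\zeta=0$, system (\ref{slow}) has the Hamiltonian
\[
H=\tfrac12(x'^2+y'^2)-W(x,y),\qquad W=1-\cos x\cos y+K(y).
\]
We denote its flow by $\Phi^\tau$. In the invariant plane $y=y'=0$ it is a
pendulum. For $-2<e<0$, let $\Gamma_e$ be the libration with $H=e$ in the
\emph{cell} $0<x<2\pi$.

\begin{prop}\label{hom}
Let $K$ be analytic, even and $2\pi$-periodic, and satisfy (\ref{K}). For all
$e<0$ close enough to $0$, the orbit $\Gamma_e$ is hyperbolic with positive
multipliers. For $\sigma=\pm1$, its unstable manifold meets the stable manifold
of its translate by $4\pi\sigma$ in $x$ transversally in $\{H=e\}$, along an
orbit on which $y$ passes through $\pi$.
\end{prop}

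\begin{proof}
Put $e=-\delta^2$ and $\ell=\sqrt{1+k}$. The origin is a saddle with exponents
$\pm1$ and $\pm\ell$. The proof rests on the inequality $\ell>1$.

\emph{Step 1: an identity.} Let $p=\sin(x/2)$ and $r=\sin(y/2)/p$.
Differentiating twice and using $H=e$, we find
\begin{equation}\label{ident}
(p^2r')'=q\,p^2r,\qquad
2q=e+(1+\cos x)(1-\cos y)+K(y)+K'(y)\cot\tfrac y2-y'^2 .
\end{equation}
Thus $q\ge k/2$ when $e$, $y$ and $y'$ are small. Along $\Gamma_e$ the normal
variational equation is $(p^2r')'=(k+e/2)p^2r$. Its coefficients are periodic and
positive, so $\Gamma_e$ is hyperbolic with positive multipliers.

\emph{Step 2: the loop in the plane $x=0$.} Let $Y(\tau)$ solve
$Y'=-\sqrt{2W(0,Y)}$ with $Y(0)=\pi$. Then $Y(-\tau)=2\pi-Y(\tau)$, and
$Y\sim c_0e^{-\ell\tau}$ as $\tau\to+\infty$, with $c_0>0$. The variational
equation for $x$ is
\begin{equation}\label{xi}
\xi''=\xi\cos Y .
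\end{equation}
Since $1-\cos Y=O(e^{-2\ell|\tau|})$ and $\ell>1$, every solution has expansions
\[
\xi=\alpha_\pm e^{|\tau|}+\beta_\pm e^{-|\tau|}+o(e^{-|\tau|}),\qquad
\tau\to\pm\infty,
\]
which may be differentiated once. Let $\xi_0$ be the solution with $\alpha_-=0$
and $\beta_-=1$. We claim that it has $\alpha_+>0$ and $\beta_+>0$.

The function $\hat\xi=\exp\big(-\int_0^\tau\cos(Y/2)\big)$ is asymptotic to a
positive multiple of $e^{-|\tau|}$. As $K(Y)>0$, we have $Y'<-2\sin(Y/2)$, and so
\[
\hat\xi''/\hat\xi=\tfrac12Y'\sin(Y/2)+\cos^2(Y/2)<\cos Y .
\]
The Wronskian $\xi_0'\hat\xi-\xi_0\hat\xi'$ vanishes at $-\infty$ and increases
strictly while $\xi_0>0$. Hence $\xi_0/\hat\xi$ increases, and $\xi_0>0$
everywhere. The limit of the Wronskian at $+\infty$ is a positive multiple of
$\alpha_+$, so $\alpha_+>0$. Variation of constants gives
$\beta_+=\frac12\int_{-\infty}^\infty e^\tau(1-\cos Y)\xi_0\,d\tau>0$.

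\emph{Step 3: passage near the saddle.} On the section
$S=\{y=\pi,\ y'<0,\ H=-\delta^2\}$ write $(x,x')=\delta(\xi(0),\xi'(0))$. This
identifies points of $S$ with solutions $\xi$ of (\ref{xi}). Let
$T_\delta=\ell^{-1}\ln(1/\delta)$. We claim that, as $\delta\to0$,
\begin{equation}\label{pass}
\begin{split}
x(T_\delta+\tau)&=\delta^{1-1/\ell}\big(\alpha_+e^\tau+o(1)\big),\\
y(T_\delta+\tau)&=\delta\big(c_0e^{-\ell\tau}+c_1e^{\ell\tau}+o(1)\big),
\qquad 2\ell^2c_0c_1=1-2\alpha_+\beta_+ .
\end{split}
\end{equation}
This holds together with the first derivative in $\tau$, uniformly for bounded
$\tau$ and $\xi$.

To see it, put $x=\delta\tilde\xi$ and $y=Y+\delta^2\tilde\eta$. The limit system
is (\ref{xi}) together with
\[
\eta''=W_{yy}(0,Y)\,\eta-\tfrac12\xi^2\sin Y .
\]
Suppose that $\tilde\xi=O(e^\tau)$ and $\tilde\eta=O(e^{\ell\tau})$ on an initial
part of $[0,T_\delta+O(1)]$. There $\delta^2e^{2\tau}=O(\delta^{2-2/\ell})$ and
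$y=O(e^{-\ell\tau})$. Since $W_{yyy}(0,y)=O(y)$, the terms neglected in the two
equations are $O(\delta^{2-2/\ell}e^\tau)$ and
$O(\delta^{2-2/\ell}e^{\ell\tau})$. The two homogeneous propagators grow at most
like $e^\tau$ and $e^{\ell\tau}$, and $e^{-\ell\tau}e^{2\tau}\sin Y$ is
integrable. Also $\delta^{2-2/\ell}T_\delta\to0$. Variation of constants and
continuation therefore give $\tilde\xi-\xi=o(e^\tau)$ and
$\tilde\eta-\eta=o(e^{\ell\tau})$ on the whole interval, with derivatives.

The solution $\eta$ behaves like $(c_1+o(1))e^{\ell\tau}$ for some $c_1$. At
order $\delta^2$, the energy relation is the first integral
\[
\tfrac12(\xi'^2-\xi^2\cos Y)+Y'\eta'-Y''\eta=-1 .
\]
Letting $\tau\to+\infty$ gives $2\alpha_+\beta_++2\ell^2c_0c_1=1$. This proves
(\ref{pass}).

\emph{Step 4: an arc of the stable manifold.} By Step 2, a positive multiple
$\xi_*$ of $\xi_0$ satisfies $P:=2\alpha_+\beta_+=1$. Near $\xi_*$, the functions
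$P$ and $\alpha_-$ are coordinates. Choose a rectangle
$\mathcal R=\{|P-1|\le d_0,\ |\alpha_-|\le d_0\}$ so small that $\alpha_+>0$,
$|c_1|<c_0/2$ and $2\alpha_-\beta_-<1/2$ on it. By (\ref{pass}),
\begin{equation}\label{rform}
r(T_\delta+\tau)=\delta^{1/\ell}\alpha_+^{-1}
\big(c_0e^{-(\ell+1)\tau}+c_1e^{(\ell-1)\tau}+o(1)\big),
\end{equation}
so at time $T_\delta$ we have $r>0$ and $r'<0$.

Follow the orbit while these two inequalities hold. Then $r$ stays small, and
hence so does $y$. Since $|y''|\le C|y|$, the velocity $y'$ stays small as well,
and $q\ge k/2$. Moreover $\delta^2\le W\le Cp^2$, so $x$ stays away from the ends
of the cell. There are three cases:
\begin{itemize}
\item[(i)] $r$ reaches $0$ first;
\item[(ii)] $r'$ reaches $0$ first;
\item[(iii)] neither happens.
\end{itemize}
The two cannot vanish together, because the plane $y=y'=0$ is invariant. Cases
(i) and (ii) are open conditions; in case (ii) this is because $r''>0$ at that
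moment, by (\ref{ident}). By (\ref{rform}), the side $P=1+d_0$ belongs to case
(i) and the side $P=1-d_0$ to case (ii). So the compact set $\mathcal Z$ of
points in case (iii) separates these sides. It therefore contains a continuum
joining $\alpha_-=-d_0$ to $\alpha_-=d_0$.

On $\mathcal Z$, the quantity $p^2r'$ is negative and increasing, so
(\ref{ident}) gives $\int^\infty r\,d\tau<\infty$. Thus $r$ decreases to $0$,
uniformly on $\mathcal Z$ by Dini's theorem. A forward image of $\mathcal Z$
consequently lies in the local stable manifold of $\Gamma_e$, and $\mathcal Z$
lies in an embedded analytic curve in $S$. We conclude that
$W^s(\Gamma_e)\cap\mathcal R$ contains an analytic arc $\mathcal C$ joining
$\alpha_-=-d_0$ to $\alpha_-=d_0$.

\emph{Step 5: a crossing.} The symmetry $(\tau,y)\to(-\tau,2\pi-y)$ turns
(\ref{pass}) into a statement about backward time, with $\alpha_-,\beta_-$ in
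place of $\alpha_+,\beta_+$. The new value of $c_1$ is positive and bounded away
from zero on $\mathcal R$. Hence backward orbits from $\mathcal R$ cross the
section
\[
\Pi=\{H=e,\ y'=0,\ x\text{ small},\ 2\pi-y\text{ small and positive}\}
\]
transversally, at a time $-T_\delta-\tau_\xi+o(1)$ with $\tau_\xi$ bounded. On
$\Pi$ we may use $(x,x')$ as coordinates, and the crossing point is
\[
(x,x')=\delta^{1-1/\ell}\big[\alpha_-e^{\tau_\xi}(1,-1)+o(1)\big].
\]
After division by $\delta^{1-1/\ell}$, the image of $\mathcal C$ lies within
$o(1)$ of the antidiagonal. Its ends are on opposite sides of the origin, at
distances bounded below.

The symmetry $(\tau,x)\to(-\tau,-x)$ acts on $\Pi$ as $(x,x')\to(-x,x')$. It maps
this arc to an arc of $W^u(\Gamma_e-2\pi)$ that lies in the same way along the
diagonal. The two arcs have odd intersection number. They are analytic, and no
end of one lies on the other, so they meet only finitely often. At one of these
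points they cross, with contact of some odd order $n_0$. Taking $x$ modulo
$2\pi$, we have found a homoclinic orbit to $\Gamma_e$ along which $x$ gains
$2\pi$.

\emph{Step 6: transversality.} We use Moser's theorem \cite{Moser}. Near a
hyperbolic fixed point with positive multipliers, an analytic area-preserving map
can be brought by an analytic change of coordinates to the form
\begin{equation}\label{moser}
(v,s)\mapsto\big(v\mathcal M(w),\,s/\mathcal M(w)\big),\qquad
w=vs,\quad\mathcal M(0)>1 .
\end{equation}
The change depends analytically on parameters. Apply this to the Poincar\'e map
of $\Gamma_e$.

Along the homoclinic orbit, an arc of $W^u$ crosses the $s$-axis at a point
$(0,s_0)$, and an arc of $W^s$ crosses the $v$-axis at a point $(v_0,0)$. As
$n_0$ is odd, these arcs can be written as $s=s_1(w)$ and $v=v_1(w)$ for small
$w$ of either sign, with $s_1,v_1$ analytic in $w^{1/n_0}$. The $n$-th iterate of
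the first arc meets the second where
\[
w\,\mathcal M(w)^n=s_1(w)v_1(w).
\]
For large $n$ there is a root $w\sim s_0v_0\mathcal M(0)^{-n}$. At this root the
logarithmic derivatives of the two sides differ by
$1/w+O(n)+O(|w|^{1/n_0-1})\ne0$, so the intersection is transverse. The new orbit
follows the old one twice, and $x$ gains $4\pi$ along it. The symmetry
$x\to2\pi-x$ gives the orbit with $\sigma=-1$.
\end{proof}

\section{Homoclinic chaos in the perturbed system}

The torque $\zeta$ and the remainders in Lemma \ref{reduction} make $H$ drift.
Left alone, the drift would carry a pair away from the energies covered by
Proposition \ref{hom}. However, a slip of direction $\sigma$ changes $H$ by about
$4\pi\sigma\zeta$. We use this to cancel the drift, and so we need no information
about the remainders beyond their size.

\subsection{Dynamics near the homoclinic orbits}

Fix an energy $e_0$ given by Proposition \ref{hom}. The transverse orbits persist
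for $|e-e_0|\le2e_1$, with some $e_1>0$. In the coordinates (\ref{moser}) the
return time can be made a function of $e$ and $w$ alone, by sliding the section
along the flow. Indeed, the terms $v^jf(w)$ and $s^jf(w)$, $j\ge1$, of its Taylor
series are removed on dividing by $\mathcal M^{\pm j}-1$.

We thus obtain a chart $(v,z)$, with $z=(\vartheta,e,s)$, $e=H$,
$\vartheta\in\mathbb R/\mathbb Z$ and $|v|,|s|\le3\rho$, in which
\begin{equation}\label{chart}
\vartheta'=\Lambda_1(e,vs),\qquad e'=0,\qquad v'=\Lambda(e,vs)\,v,\qquad
s'=-\Lambda(e,vs)\,s,\qquad\Lambda\ge\Lambda_0>0 .
\end{equation}
We take $\rho\le1$ so small that $0<x<2\pi$ and $|y|<1/2$ in the chart. Values of
$x$ that differ by $4\pi$ describe the same state of a pair, so we identify the
chart with its translates by $4\pi$. All norms in this section are maximum norms.

\begin{lem}\label{cross}
There are $\kappa_0\in(0,e_1/2]$ and $L>0$ such that for every $\kappa\in(0,1]$
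there are $T>0$ and $L'\ge1$ with the following property. Let
$z_0=(\vartheta_0,e,0)$ with $|e-e_0|\le e_1$, and let $\sigma\in\{-1,0,1\}$.
Then there are smooth functions $V,Z$ on
$\{|\bar v|\le2\rho,\ |z-z_0|\le\kappa_0\}$ with
\begin{gather*}
\Phi^T\big(V(\bar v,z),z\big)=\big(\bar v,Z(\bar v,z)\big),\\
|V|\le\rho,\qquad|V_z|\le L,\qquad|Z_z|\le L',\qquad
|V_{\bar v}|,\,|Z_{\bar v}|\le\frac{\kappa}{16L'} .
\end{gather*}
The $s$-component of $Z$ is at most $\kappa/2$ in modulus. Along these orbit
segments $x$ advances by $2\sigma$ cells. If $\sigma=0$ they stay in the chart,
and otherwise $y$ passes through $\pi$.
\end{lem}

\begin{proof}
For $\sigma=\pm1$, the homoclinic orbit contains a point $(v_*,z_0)$ with
$|v_*|\le\rho/2$. As $z_0$ varies, these points can be taken in a compact family
of orbit segments. For $\sigma=0$ take $v_*=0$. After a common time $T_1$, all of
them lie in $\{v=0,\ |s|\le\rho/2\}$.

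Write $(v^1,z^1)=\Phi^{T_1}(v,z)$. By transversality, or by (\ref{chart}) if
$\sigma=0$, we have $\partial v^1/\partial v\ne0$ at $(v_*,z_0)$. So $v$ and
$z^1$ are functions of $(v^1,z)$ for $|v^1|,|z-z_0|\le\kappa_0$, with uniformly
bounded derivatives. For small $\kappa_0$ they satisfy $|v|,|s^1|\le\rho$.

After a further time $T_2$ spent in the chart, (\ref{chart}) gives
\[
v^1=\bar v\,e^{-\Lambda T_2},\qquad\bar s=s^1e^{-\Lambda T_2},\qquad
\bar\vartheta=\vartheta^1+\Lambda_1T_2,
\]
where $\Lambda$ and $\Lambda_1$ are evaluated at the conserved energy and at
$w=v^1s^1$. For large $T_2$, the first equation determines $v^1(\bar v,z)$ by
contraction. This function and its first derivatives are
$O(T_2e^{-\Lambda_0T_2})$. Hence $V_z=O(1)$ and $Z_z=O(T_2)$, while $V_{\bar v}$,
$Z_{\bar v}$ and $\bar s$ are $O(T_2^2e^{-\Lambda_0T_2})$. Take $T_2$ large and
$T=T_1+T_2$.
\end{proof}

We fix $\kappa=\min\{1,\kappa_0,1/(2L),e_1/4\}$, and with it $T$. The transverse
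orbits, the chart and all these constants persist under small changes of $A$.
Since $[0,\pi]$ is compact, the constants may be taken from a finite list that
does not depend on $A$.

\subsection{Prescribed sequences of phase slips}

Let $t_*$ be the multiple of $2\pi/\omega$ nearest to $T/(\nu A\sqrt\eps)$. We
call a time interval of length $t_*$ a \emph{step}. Let $\mathcal F$ be the exact
map of (\ref{model}) over one step, in the coordinates of Lemma \ref{reduction}.
Let $\mathcal F_0$ act as $\Phi^T$ on each pair and as the free rotation on each
$\chi_n$. Rotations are isometries, so Lemma \ref{reduction} and Gronwall's
inequality give
\begin{equation}\label{close}
\|\mathcal F-\mathcal F_0\|_{C^1}=O(\zeta+\mu),
\end{equation}
uniformly in $N$. The same bound holds for the orbits throughout the step.

Consider a graph $(z_1,\dots,z_M,\chi)=g(v)$ over the cube
$v=(v_1,\dots,v_M)\in[-\rho,\rho]^M$. We call it \emph{admissible} if
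\[
\operatorname{Lip}g\le\kappa,\qquad|s_j|\le\kappa,\qquad|\chi_n|\le\rho_1,\qquad
|H_j-e_0|\le e_1,
\]
where $H_j$ is the energy of the $j$-th pair.

\begin{lem}\label{step}
Let $\zeta$ and then $\mu$ be small, independently of $N$ and $A$. For every
admissible graph and every $\sigma_1,\dots,\sigma_M\in\{-1,0,1\}$, the image of
the graph under $\mathcal F$ contains a graph that is admissible, except possibly
for the bound on $H_j$. Along the orbits that end on it, $x_j$ advances by
$2\sigma_j$ cells. The maximum of $\dist(y_j,2\pi\mathbb Z)$ over the step is at
most $1$ if $\sigma_j=0$, and at least $2$ otherwise.
\end{lem}

\begin{proof}
For the $j$-th pair apply Lemma \ref{cross} with $\sigma_j$, taking for $z_0$ the
point $z_j(0)$ with its $s$-component set to zero. Then $|z_j(v)-z_0|\le\kappa$
on the whole cube. For $\bar v\in[-2\rho,2\rho]^M$ consider the equations
\[
v_j=V_j(\bar v_j,z_j(v)),\qquad j=1,\dots,M .
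\]
Since $L\kappa\le1/2$, the right-hand side is a contraction of the cube. Its
fixed point $v(\bar v)$ has Lipschitz constant at most $\kappa/(8L')$. The map
$\mathcal F_0$ sends the corresponding point of the graph to
$(\bar v,g_0(\bar v))$, where
$\operatorname{Lip}g_0\le\kappa/16+\kappa^2/8\le\kappa/4$.

By (\ref{close}), the exact image is
$(\bar v+p_1(\bar v),\,g_0(\bar v)+p_2(\bar v))$, where $p_1$, $p_2$ and their
Lipschitz constants are $O(\zeta+\mu)$. By contraction, $\bar v\mapsto\bar v+p_1$
has an inverse on $[-\rho,\rho]^M$ with Lipschitz constant at most $2$. We obtain
a graph with Lipschitz constant at most $\kappa$, on which $|s_j|\le\kappa$. The
bound on $\chi_n$ follows from Lemma \ref{reduction}. The statements about $x_j$
and $y_j$ follow from Lemma \ref{cross} and the closeness of the orbits.
\end{proof}

\begin{proof}[Proof of the horseshoe and of the lower bound in Theorem \ref{main}]
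Choose $\gamma_0$ so that, for $\gamma<\gamma_0$, the torque $\zeta$ is small
enough for Lemma \ref{step} and $11\pi\zeta\le e_1/4$. Fix such a $\gamma$. Then
$\zeta$ is bounded below uniformly in $A$. Along the exact orbits
$H_j'=\zeta x_j'+O(\mu)$. So, over one or two steps,
\begin{equation}\label{balance}
\big|(\text{change of }H_j)-\zeta\,(\text{change of }x_j)\big|\le\pi\zeta,
\end{equation}
provided that $\eps_0$, and hence $\mu$, is small enough.

Group the steps into \emph{blocks} of two, and prescribe a bit $b_j\in\{0,1\}$
for each pair in each block. Suppose that a block starts from an admissible graph
on which $|H_j-e_0|\le e_1/2$ for all $j$. Set $\sigma_j=1$ if $H_j\le e_0$ at
the centre $v=0$, and $\sigma_j=-1$ otherwise. Apply Lemma \ref{step} with the
directions $b_j\sigma_j$ in the first step and $\sigma_j$ in the second.

In the first step $H_j$ changes by at most $7\pi\zeta$, so the intermediate graph
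is admissible. Over the block, $x_j$ moves by $2$ or $4$ cells in the direction
$\sigma_j$, that is, by a distance between $2\pi$ and $10\pi$. By
(\ref{balance}), $H_j$ changes in the direction $\sigma_j$ by an amount between
$\pi\zeta$ and $11\pi\zeta$.

If $\sigma_j=1$, all points of the initial graph have
$H_j\in[e_0-e_1/2,\,e_0+e_1/4]$, because $\kappa\le e_1/4$. Every point of the
final graph is the image of such a point, so it again satisfies
$|H_j-e_0|\le e_1/2$. The case $\sigma_j=-1$ is symmetric. The construction can
therefore be repeated indefinitely, starting from a constant graph with
$H_j=e_0$ and $s_j=\chi_n=0$.

Every finite array of bits is thus realized by a solution, and these solutions
are uniformly bounded during the blocks concerned. Shifting time by whole blocks
and passing to a limit, we realize every bi-infinite array by a solution that is
bounded on $\mathbb R$.

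Let $\mathcal K\subset\mathcal A$ consist of the initial data of solutions with
two properties. First, $I_0/2\le I_n\le2I_0$ at the excited sites for all $t$.
Second, for each pair and each block, the maximum of $\dist(y_j,2\pi\mathbb Z)$
over the first step is either at most $1$ or at least $2$. This set is compact
and invariant under the block map, which is an iterate of $\mathcal P$. Recording
which alternative occurs defines a continuous map from $\mathcal K$ onto
$(\{0,1\}^M)^{\mathbb Z}$, and it carries the block map to the shift. Since
$M\ge N/4$,
\[
\htop\ge\frac{M\ln2}{2t_*}\ge cNA\sqrt\eps\asymp N\sqrt{\eps\Delta}.\qedhere
\]
\end{proof}

The bounds at each site do not depend on $N$. A diagonal limit therefore shows
that in the infinite chain every array in $\{0,1\}^{\mathbb Z\times\mathbb Z}$ is
the space-time pattern of a bounded solution.

\section{An upper bound for the entropy}

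In this section $u_n=2\pi f_n$ and $z_n=(u_n,\dot u_n)$. Thus (\ref{scaled})
holds with $A$ replaced by $1$, while $A$ still denotes the resonant amplitude.
We write $\|z\|^2=\sum|z_n|^2$ and $[z]_n=|z_{n-1}|+|z_n|+|z_{n+1}|$, so that
$|g_n|\le C[z]_n$.

Let $\Xi$, $\mathcal S^t$ and $E$ be the vector field, flow and energy of a free
SQUID. At a point $z$ of its phase plane, $E\asymp|z|^2$ and
$|\Xi|=|\nabla E|\asymp|z|$. The first two derivatives of $\Xi$ are bounded, and
so are those of $\mathcal S^t$ for bounded $t$. The period $\mathcal T$ is a
smooth function of $E\ge0$, and is bounded by (\ref{period}). Differentiating
$\mathcal S^{\mathcal T}z=z$ gives
\begin{equation}\label{shear}
D\mathcal S^{\mathcal T}v=v-\mathcal T_E\,dE(v)\,\Xi .
\end{equation}
Hence $|z|^2|\mathcal T_E|\le C$, and both $\mathcal T_E$ and
$\nabla_z\mathcal T$ are bounded.

\subsection{Size of the attractor}

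\begin{lem}\label{size}
For small $\eps_0$, every solution eventually enters the ball
$\|z\|^2\le CNA^2$, and solutions that are bounded on $\mathbb R$ lie in this
ball.
\end{lem}

\begin{proof}
Let $\Psi(z)=1-\cos u$ and
\[
\mathcal L=\sum_n\Big[E(z_n)+\eps h\cos2\omega t\,\Psi(z_n)
+\eps\lambda\big(\tfrac d2u_n^2-u_nu_{n+1}\big)
+\tfrac{\eps\gamma}2u_n\dot u_n\Big].
\]
For small $\eps$ we have $\mathcal L\asymp\|z\|^2$. Since
$u(u+b\sin u)\ge0.67u^2$,
\begin{equation}\label{lyap}
\dot{\mathcal L}\le-c\eps\|z\|^2-2\eps h\omega\sin2\omega t\sum_n\Psi(z_n).
\end{equation}
As $\Psi\le2$, this proves the lemma when $A$ exceeds any fixed $A_0>0$.

Now let $A\le A_0$, with $A_0$ small. By (\ref{period}) and $\Delta\asymp A^2$,
there is a constant $R_0$ such that
\[
|e^{\ii\omega\mathcal T}-1|\ge c\min(1,|z|^2)\qquad\text{for }E(z)\ge R_0A^2 .
\]
In this region define
\[
\Upsilon(z)=\frac1{e^{\ii\omega\mathcal T}-1}
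\int_0^{\mathcal T/2}e^{2\ii\omega t}\,\Psi(\mathcal S^tz)\,dt .
\]
The function $\Psi(\mathcal S^tz)$ has period $\mathcal T/2$. So along the free
flow $\frac d{dt}(e^{2\ii\omega t}\Upsilon)=e^{2\ii\omega t}\Psi$. The integral
is $O(\min(1,|z|^2))$. Its gradient, and that of $\mathcal T$, are
$O(\min(1,|z|))$. Therefore $|\Upsilon|\le C$ and $|\nabla\Upsilon|\le C/A$.

Let $\Theta$ be a smooth cutoff, equal to $0$ below $R_0$ and to $1$ above
$2R_0$, and put
\[
\tilde{\mathcal L}=\mathcal L+2\eps h\omega\sum_n\Theta\big(E(z_n)/A^2\big)\,
\operatorname{Im}\big(e^{2\ii\omega t}\Upsilon(z_n)\big).
\]
The added term is $O(\eps N)=O(NA^2)$. Its derivative along the free flow cancels
the last term of (\ref{lyap}), up to $\eps\,O(A^2)$ for each site. The force
$\eps g_n$ contributes a further $O(\eps^2A^{-1}[z]_n)=O(\eps A[z]_n)$. Thus
$\frac d{dt}\tilde{\mathcal L}\le-c\eps\tilde{\mathcal L}+C\eps NA^2$, which
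proves the lemma.
\end{proof}

\subsection{Growth of volumes}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For a tangent vector $v$ at a point $z$ of the phase plane, let
\[
m=dE(v),\qquad\mathcal Q_z(v)=\int_0^{\mathcal T}|D\mathcal S^t(z)v|^2\,dt .
\]
Then $\mathcal Q_z(v)\asymp|v|^2$ and $|\nabla_z\mathcal Q_z(v)|\le C|v|^2$.
Along the free linearized flow $m$ is constant, and (\ref{shear}) gives
\[
\dot{\mathcal Q}=|D\mathcal S^{\mathcal T}v|^2-|v|^2\le C|z|\,|m|\,|v| .
\]

On the chain we use the metric $Q=\sum Q_n$, where
$Q_n=m_n^2+\eps\mathcal Q_{z_n}(v_n)$. The perturbation adds $O(\eps[z]_n)$ to
$\dot z_n$ and $O(\eps[v]_n)$ to $\dot v_n$. Hence
$\dot m_n=O(\eps[z]_n[v]_n)$, and
\begin{align*}
\dot Q_n&\le C\eps[z]_n|m_n|[v]_n+C\eps^2\big(1+[z]_n\big)[v]_n^2\\
&\le C\big(\sqrt\eps\,[z]_n+\eps\big)(Q_{n-1}+Q_n+Q_{n+1}).
\end{align*}
Summing over $n$ gives $\dot Q\le\sum k_nQ_n$ with coefficients $k_n\ge0$. On the
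attractor, by Lemma \ref{size} and $\eps\le CA^2$, they satisfy
\[
\sum_nk_n\le C\big(\sqrt{\eps N}\,\|z\|+\eps N\big)\le CNA\sqrt\eps .
\]

The logarithmic growth rate of the $Q$-volume on any subspace is half the trace
of $\dot Q$ on that subspace. This is at most half the full trace of the
nonnegative form $\sum k_nQ_n$, which is $\sum k_n$. So for every invariant
measure on $\mathcal A$, the sum of the positive Lyapunov exponents per unit time
is at most $CNA\sqrt\eps$. Ruelle's inequality \cite{Ruelle} bounds the entropy
of the measure by this sum. The variational principle then gives
$\htop\le CNA\sqrt\eps\asymp N\sqrt{\eps\Delta}$.
\end{proof}

\noindent\textbf{Summary:} We have shown that the exact equations of a
parametrically-driven SQUID chain have a topological horseshoe, for every length
$N\ge2$ and every nonzero ratio of coupling to drive, when the damping is weak
and the detuning is large compared with $\eps$. The entropy is of exact order
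$N\sqrt{\eps\Delta}$. The thresholds $\gamma_0$ and $\eps_0$ have not been
evaluated numerically, and we do not claim that the horseshoe is attracting.

\begin{thebibliography}{99}
\bibitem{ARS1} Agaoglou M, Rothos V M and Susanto H 2015 Homoclinic chaos in a
pair of parametrically-driven coupled SQUIDs \emph{J. Phys.: Conf. Ser.};
arXiv:2401.14128
\bibitem{ARS2} Agaoglou M, Rothos V M and Susanto H 2017 Homoclinic chaos in
coupled SQUIDs \emph{Chaos Solitons Fractals} \textbf{99} 133
\bibitem{Kenig} Kenig E, Tsarin Y A and Lifshitz R 2011 Homoclinic orbits and
chaos in a pair of parametrically driven coupled nonlinear resonators
\emph{Phys. Rev. E} \textbf{84} 016212
\bibitem{KW} Kova\v{c}i\v{c} G and Wiggins S 1992 Orbits homoclinic to
resonances, with an application to chaos in a model of the forced and damped
sine-Gordon equation \emph{Physica D} \textbf{57} 185
\bibitem{Shena} Shena J, Lazarides N and Hizanidis J 2020 Multi-branched
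resonances, chaos through quasiperiodicity, and asymmetric states in a
superconducting dimer, arXiv:2006.07190
\bibitem{TS} Turaev D V and Shilnikov L P 1989 On Hamiltonian systems with
homoclinic curves of a saddle \emph{Soviet Math. Dokl.} \textbf{39} 165
\bibitem{BR} Bolotin S V and Rabinowitz P H 1998 A variational construction of
chaotic trajectories for a Hamiltonian system on a torus
\emph{Boll. Unione Mat. Ital.} \textbf{1-B} 541
\bibitem{DGP} Delshams A, Guti\'errez P and Pacha J R 2012 Transversality of
homoclinic orbits to hyperbolic equilibria in a Hamiltonian system, via the
Hamilton--Jacobi equation, arXiv:1201.0078
\bibitem{BLT} Bakrani S, Lamb J S W and Turaev D 2020 Invariant manifolds of
homoclinic orbits and the dynamical consequences of a super-homoclinic,
arXiv:2008.01911
\bibitem{CR} Churchill R C and Rod D L 1980 Pathology in dynamical systems III:
analytic Hamiltonians \emph{J. Differential Equations} \textbf{37} 23
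\bibitem{GT} Gelfreich V and Turaev D 2008 Unbounded energy growth in Hamiltonian
systems with a slowly varying parameter \emph{Commun. Math. Phys.} \textbf{283}
769
\bibitem{BG} Br\"annstr\"om N and Gelfreich V 2007 Drift of slow variables in
slow-fast Hamiltonian systems, arXiv:0710.1576
\bibitem{BD} Bonatti C and D\'iaz L J 1996 Persistent nonhyperbolic transitive
diffeomorphisms \emph{Ann. of Math.} \textbf{143} 357
\bibitem{TZ} Turaev D and Zelik S 2010 Analytical proof of space-time chaos in
Ginzburg--Landau equations, arXiv:1002.3406
\bibitem{Moser} Moser J 1956 The analytic invariants of an area-preserving
mapping near a hyperbolic fixed point \emph{Commun. Pure Appl. Math.} \textbf{9}
673
\bibitem{Ruelle} Ruelle D 1978 An inequality for the entropy of differentiable
maps \emph{Bol. Soc. Brasil. Mat.} \textbf{9} 83
\end{thebibliography}

\end{document}
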